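\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{probl}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\df}{def}

\title{$K_r$-saturated Graphs and Conical Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $sat(n,K_r,t)$ denote the least number of edges in an $n$-vertex $K_r$-saturated graph of minimum degree at least $t$. By a theorem of Day, $sat(n,K_r,t)=tn-c(r,t)$ once $n$ is large. Calbet determined $c(r,t)$ up to a factor of order $\min(r,\sqrt{t-r+3})$ and conjectured that his lower bound is the truth. We prove this conjecture, in the sharper form
$$c(r,t)=(r-3)t-\binom{r-3}{2}+\Theta\left(\frac{4^{t-r}}{\sqrt{t-r+3}}\right)$$
for all $r\geq3$ and $t\geq r-2$, with absolute implied constants. We also prove his corresponding conjecture on adjacent vertices of small degree.

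Day and Calbet proposed that for $r\geq4$ every extremal graph has a conical vertex. We prove this for $t\leq\varepsilon r^2$, where $\varepsilon>0$ is an absolute constant. The range previously known was $t<2(r-2)$, together with $r=t=4$.

The new ingredient is a variant of Hajnal's theorem on saturated graphs without conical vertices.
\end{abstract}

\section{Introduction}\label{intro}

A graph is \emph{$K_r$-saturated} if it has no clique on $r$ vertices but acquires one whenever a missing edge is added. Erd\H{o}s, Hajnal and Moon \cite{EHM} proved that such a graph on $n\geq r-1$ vertices has at least $(r-2)n-\binom{r-1}{2}$ edges. Equality holds only for an independent set together with $r-2$ \emph{conical} vertices, that is, vertices joined to all the others. Most vertices of this graph have degree $r-2$, and Duffus and Hanson \cite{DH} began the study of what happens when the minimum degree is prescribed. For $r\geq3$ and $t\geq r-2$, write $sat(n,K_r,t)$ for the least number of edges in an $n$-vertex $K_r$-saturated graph $G$ with $\delta(G)\geq t$.

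Day \cite{Day} confirmed a conjecture of Bollob\'as by showing that there is a constant $c(r,t)$ with $sat(n,K_r,t)=tn-c(r,t)$ for all large $n$. The best estimates for this constant are due to Calbet (Theorem 1 in \cite{Cal}), who proved that
\begin{equation}\label{old}
\frac{4^{t-r}}{\sqrt{t-r+3}}+r^2\ \ll\ c(r,t)\ \ll\ \frac{4^{t-r}\min(r,\sqrt{t-r+3})}{\sqrt{t-r+3}}+r^2 .
\end{equation}
He conjectured that the factor $\min(r,\sqrt{t-r+3})$ can be removed. Our first result proves this and also identifies the polynomial term.

\begin{theorem}\label{main}
For all integers $r\geq3$ and $t\geq r-2$,
$$c(r,t)=(r-3)t-\binom{r-3}{2}+\Theta\left(\frac{4^{t-r}}{\sqrt{t-r+3}}\right).$$
In particular, $c(r,t)\asymp 4^{t-r}/\sqrt{t-r+3}+r^2$.
\end{theorem}

The polynomial term is exactly what one gains by adding $r-3$ conical vertices to a $K_3$-saturated graph. Day \cite{Day} suggested, and Calbet conjectured (Conjecture 1 in \cite{Cal}), that for $r\geq4$ and large $n$ every extremal graph has a conical vertex, so that all extremal graphs arise in this way. For $t<2(r-2)$ this follows from a theorem of Hajnal \cite{Haj}, and for $r=t=4$ from work of Alon, Erd\H{o}s, Holzman and Krivelevich \cite{AEHK}. We know of no other cases in the literature; see \cite{Cal2} for related conjectures. We extend the range of $t$ from linear to quadratic in $r$.

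\begin{theorem}\label{cone}
There is an absolute constant $C$ such that, for all integers $r\geq3$ and $t\geq r-2$ and all large enough $n$, every extremal graph for $sat(n,K_r,t)$ has at least $r-C\sqrt{t-r+3}$ conical vertices. In particular, it has a conical vertex if $r\geq4$ and $t\leq r^2/C^2$.
\end{theorem}

Let $f(r,t)$ be the largest possible number of vertices in a $K_r$-saturated graph that have degree at most $t$ and have a neighbour of degree at most $t$. Calbet (Theorem 3 in \cite{Cal}) proved the bounds (\ref{old}) for $f(r,t)$, with $r$ in place of $r^2$, and again conjectured that the lower bound is tight. This too is true.

\begin{theorem}\label{low}
For all integers $r\geq3$ and $t\geq r-2$,
$$f(r,t)\asymp\frac{4^{t-r}}{\sqrt{t-r+3}}+r .$$
\end{theorem}

Theorems \ref{main} and \ref{cone} come from an estimate for graphs with no conical vertex. It is easier to read in terms of $s=r-2$ and $k=t-r+2$.

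\begin{theorem}\label{nocone}
Let $s\geq1$ and $k\geq0$ be integers and $t=s+k$. Let $G$ be a $K_{s+2}$-saturated graph with $\delta(G)\geq t$ and no conical vertex.
\begin{enumerate}
\item If $s\leq4k$, then $\displaystyle t|G|-e(G)\ll\frac{4^k}{\sqrt k}\exp\left(-\frac{s^2}{100k}\right)$.
\item If $s>4k$, then $t|G|-e(G)\leq12kt$.
\end{enumerate}
\end{theorem}

We follow the framework of \cite{Cal}, in which one chooses low degree vertices greedily and applies a version of Bollob\'as's Two Families Theorem to their neighbourhoods. The extra factor in (\ref{old}) arises from a sum over the threshold in that theorem. An example in section 9.2 of \cite{Cal} shows that the inequalities used there cannot avoid this loss. We show that, once the conical vertices have been deleted, the terms of the sum decay geometrically. The reason is the following variant of Hajnal's theorem.

\begin{theorem}\label{key}
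Let $s\geq1$, let $G$ be a $K_{s+2}$-saturated graph with no conical vertex and let $v\in V(G)$. Suppose that $D$ and $Y$ are disjoint subsets of $\Gamma(v)$, that $D$ is $K_s$-free, and that $D\cup\{y\}$ contains a $K_s$ for every $y\in Y$. Then
$$d(v)\geq|Y|+2(s-1).$$
\end{theorem}

In particular, every maximal $K_s$-free subset of a neighbourhood has at least $2(s-1)$ vertices. The complete $(s+1)$-partite graph with parts of size two shows that this is best possible.

Section \ref{notation} fixes notation, section \ref{constr} recalls the graphs behind the lower bounds, and section \ref{conical} deals with adding and deleting conical vertices. Theorems \ref{main} to \ref{nocone} are proved in section \ref{results}, and Theorem \ref{key} in section \ref{hajnal}. Section \ref{further} describes what remains open. Results from \cite{Cal} are numbered as in its arXiv version.

\section{Notation}\label{notation}

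This section collects our conventions.

\subsection{Graph theory notation}

We write $|G|$, $e(G)$ and $\delta(G)$ for the order, size and minimum degree of $G$, and $\Gamma(v)$ and $d(v)$ for the neighbourhood and degree of a vertex. For a set $S$ of vertices, $e(S)$ and $\omega(S)$ are the number of edges and the clique number of the subgraph it induces, with $\omega(\emptyset)=0$. An \emph{$s$-clique} is a clique with $s$ vertices, and $S$ is \emph{$K_s$-free} if $\omega(S)<s$.

We use the following facts about a $K_{s+2}$-saturated graph without comment. The common neighbourhood of two adjacent vertices is $K_s$-free, while that of two distinct non-adjacent vertices contains an $s$-clique. Hence $\omega(\Gamma(v))=s$ for every vertex $v$ that is not conical.

The \emph{deficiency} of $G$ is $\df_t(G)=t|G|-e(G)$. As explained in section 4 of \cite{Cal}, $c(r,t)$ is the maximum of $\df_t(G)$ over $K_r$-saturated graphs with $\delta(G)=t$. We write $c'(r,t)$ for the maximum over those with $\delta(G)\geq t$.

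\subsection{Asymptotic notation}

Both $f\ll g$ and $f=O(g)$ mean that $f\leq Cg$ for an absolute constant $C>0$. Both $f\asymp g$ and $f=\Theta(g)$ mean that $f\ll g\ll f$. Throughout, $s=r-2$ and $k=t-s$, so that
$$\binom{2k}{k}\asymp\frac{4^k}{\sqrt{k+1}}\asymp\frac{4^{t-r}}{\sqrt{t-r+3}} .$$

\section{Construction}\label{constr}

Here we recall the graphs from section 3 of \cite{Cal}. For $k\geq2$, the vertices of $F_k$ are the elements and the $k$-subsets of a set of size $2k$. Each subset is joined to its elements and to its complement, and there are no other edges. This graph is $K_3$-saturated and has minimum degree $k+1$. The $\binom{2k}{k}$ subsets have degree exactly $k+1$ and induce a perfect matching, and
$$\df_{k+1}(F_k)=\frac12\binom{2k}{k}+2k(k+1).$$
Let $F_1$ be the $5$-cycle. Then for every $k\geq1$ the graph $F_k$ is $K_3$-saturated, with $\delta(F_k)=k+1$ and $\df_{k+1}(F_k)\geq\frac12\binom{2k}{k}$.

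\section{Conical vertices}\label{conical}

We next record how conical vertices affect saturation and deficiency. Let $H^q$ be the result of adding $q$ conical vertices to $H$. Then $H^q$ is $K_{r+q}$-saturated exactly when $H$ is $K_r$-saturated, and counting edges gives
\begin{equation}\label{defcone}
\df_t(H^q)=\df_{t-q}(H)+\sum_{j=0}^{q-1}(t-j).
\end{equation}
Put
$$p(r,t)=\sum_{j=0}^{s-2}(t-j)=(r-3)t-\binom{r-3}{2}.$$
For $k\geq1$ the graph $F_k^{s-1}$ is $K_r$-saturated with minimum degree $t$, so
\begin{equation}\label{lower}
c(r,t)\geq p(r,t)+\frac12\binom{2k}{k}.
\end{equation}

In the other direction, let $G$ be a $K_{s+2}$-saturated graph with at least $s+2$ vertices. Then $G$ is not complete. Delete all its conical vertices, say $q$ of them, and call what remains the \emph{base} $H$ of $G$. Put
$$s'=s-q,\qquad t'=t-q=s'+k .$$
Then $s'\geq0$, and $H$ is a non-empty $K_{s'+2}$-saturated graph with no conical vertex. It has no edges if $s'=0$. A vertex of $H$ has degree $t$ in $G$ exactly when it has degree $t'$ in $H$.

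\section{Main results}\label{results}

This section contains the proofs of Theorems \ref{main} to \ref{nocone}. Besides Theorem \ref{key}, they use three known results. The first is Theorem 6 in \cite{Cal}. It belongs to the line of work on the Two Families Theorem begun by Bollob\'as \cite{Bol} and continued by Frankl \cite{Fra} and F\"uredi \cite{Fur}; see \cite{FFW} for recent related results.

\begin{theorem}[Calbet]\label{TF}
Let $x,y,\kappa\geq0$ be integers and let $(A_i,B_i)_{i\in I}$ be pairs of finite sets, where $I$ is a finite ordered set. Suppose that
\begin{enumerate}
\item $|A_i\cap\bigcup_{j<i}A_j|\leq x+\kappa$ and $|B_i|\leq y+\kappa$ for each $i$;
\item $|A_i\cap B_i|\leq\kappa$ for each $i$;
\item $|A_i\cap B_j|>\kappa$ whenever $i<j$.
\end{enumerate}
Then $|I|\ll\binom{x+y+1}{x+1}$.
\end{theorem}

The other two are Theorem 1 in \cite{Haj} and Lemma 3 in \cite{Cal}. Both are reproved in passing in section \ref{hajnal}.

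\begin{theorem}[Hajnal]\label{Haj}
A $K_{s+2}$-saturated graph with no conical vertex has minimum degree at least $2s$.
\end{theorem}

\begin{lemma}[Calbet]\label{split}
Every set $D$ of vertices in a graph has a subset $E$ with $|E|-\omega(E)=|D|-\omega(D)$ and $|E|\geq2\omega(E)$.
\end{lemma}

We also need the standard estimate
\begin{equation}\label{binom}
\binom{\ell}{u}\ll\frac{2^\ell}{\sqrt\ell}\exp\left(-\frac{(\ell-2u)^2}{4\ell}\right)\qquad(\ell\geq1,\ 0\leq u\leq\ell).
\end{equation}
To check it for $u\leq m=\lfloor\ell/2\rfloor$, note that $\binom{\ell}{u}/\binom{\ell}{m}=\prod_{j=u+1}^m j/(\ell+1-j)$. The $j$th factor is at most $\exp(-(\ell+1-2j)/\ell)$, and $\sum_{j=u+1}^m(\ell+1-2j)\geq((\ell-2u)^2-1)/4$.

The next definition covers both of the greedy sequences used in \cite{Cal}.

\begin{definition}\label{seq}
Let $(v_i,w_i)_{i=1}^m$ be a sequence of pairs of vertices in a graph. Put $S_0=\emptyset$, $S_i=S_{i-1}\cup\Gamma(v_i)$ and
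$$a_i=t-|\Gamma(v_i)\cap S_{i-1}|,\qquad b_i=t-|\Gamma(w_i)\cap S_{i-1}| .$$
We call it a \emph{$t$-sequence} if, for every $i$,
\begin{enumerate}
\item $w_i\in\Gamma(v_i)\setminus S_{i-1}$;
\item $|\Gamma(v_i)\setminus S_{i-1}|\leq2a_i$;
\item $b_i\geq0$.
\end{enumerate}
Its \emph{weight} is $\sum_{i=1}^m a_i(b_i+1)$.
\end{definition}

In a $t$-sequence the $v_i$ are distinct, $1\leq a_i\leq t$, and $d(v_i)\leq t+a_i$. The following lemma is the main step of the paper.

\begin{lemma}\label{tech}
Let $1\leq s\leq4k$ and $t=s+k$, and let $G$ be a $K_{s+2}$-saturated graph with no conical vertex. Then every $t$-sequence in $G$ has weight $O(M)$, where
$$M=\frac{4^k}{\sqrt k}\exp\left(-\frac{s^2}{100k}\right).$$
\end{lemma}

\begin{proof}
Take a non-empty $t$-sequence and put
$$A_i=\Gamma(v_i),\qquad O_i=A_i\cap S_{i-1},\qquad B_i=\Gamma(w_i)\cap S_{i-1}.$$
Thus $|O_i|=t-a_i$ and $|B_i|=t-b_i$. Since $v_i$ and $w_i$ are adjacent,
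\begin{equation}\label{same}
A_i\cap B_i\text{ is a $K_s$-free subset of }O_i .
\end{equation}
If $i<j$, then $A_i\subseteq S_{j-1}$. Hence $A_i\cap B_j=\Gamma(v_i)\cap\Gamma(w_j)$, and $w_j$ is not adjacent to $v_i$. Therefore
\begin{equation}\label{cross}
A_i\cap B_j\text{ contains an $s$-clique whenever }i<j .
\end{equation}
This includes the case $w_j=v_i$, because $v_i$ is not conical.

Call $i$ \emph{regular} if $i>1$ and $v_i\notin A_1$. As $|A_1|\leq2t$, at most $2t+1$ indices are not regular. Each contributes at most $t(t+1)$ to the weight, so together they contribute $O(k^3)$. This is $O(M)$, because $s\leq4k$ gives $M\geq3^k/\sqrt k$. From now on we consider only regular indices.

\medskip
\emph{Step 1: two bounds for a set that meets every $s$-clique of $O_i$.}
Let $i$ be regular. The vertices $v_1$ and $v_i$ are distinct and non-adjacent, so $O_i\supseteq A_1\cap A_i$ contains an $s$-clique. By (\ref{same}), we may extend $A_i\cap B_i$ to a maximal $K_s$-free subset $D_i$ of $O_i$. Put $Y_i=O_i\setminus D_i$. Then $Y_i\neq\emptyset$, and adding any vertex of $Y_i$ to $D_i$ creates an $s$-clique. In particular, $\omega(D_i)=s-1$.

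Apply Lemma \ref{split} to $D_i$ to obtain $E_i\subseteq D_i$, and put
$$\kappa_i=|D_i\setminus E_i|=s-1-\omega(E_i).$$
Then $0\leq\kappa_i\leq s-1$ and $|D_i|\geq2\omega(E_i)+\kappa_i=2(s-1)-\kappa_i$. Hence
$$|Y_i|=t-a_i-|D_i|\leq k-s+2-a_i+\kappa_i .$$
On the other hand, Theorem \ref{key} gives
$$|Y_i|\leq d(v_i)-2(s-1)\leq k-s+2+a_i .$$
Together these yield
\begin{equation}\label{Y}
1\leq|Y_i|\leq k-s+2-a_i+\min(\kappa_i,2a_i).
\end{equation}

\medskip
\emph{Step 2: applying the Two Families Theorem.}
Let $I=I_{a,b,\kappa}$ be the set of regular indices with $(a_i,b_i,\kappa_i)=(a,b,\kappa)$, and suppose that it is non-empty. Put
$$\mu=\min(\kappa,2a),\qquad x=k-s+2-a+\mu,\qquad y=k+s-b-\kappa .$$
By (\ref{Y}), $x\geq1$. For $i\in I$, (\ref{cross}) applied to the pair $1<i$ gives $|B_i|\geq s>\kappa$, so $y=|B_i|-\kappa\geq1$.

Let $A_i'=A_i\setminus E_i$. We check the three hypotheses of Theorem \ref{TF} for $(A_i',B_i)_{i\in I}$.
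\begin{enumerate}
\item The sets $A_j'$ with $j<i$ lie in $S_{i-1}$, and $|A_i'\cap S_{i-1}|=|Y_i|+\kappa\leq x+\kappa$. Also $|B_i|=y+\kappa$.
\item We have $A_i'\cap B_i\subseteq D_i\setminus E_i$, and the latter set has size $\kappa$.
\item For $i<j$, the $s$-clique given by (\ref{cross}) has at most $\omega(E_i)=s-1-\kappa$ vertices in $E_i$. So $|A_i'\cap B_j|\geq\kappa+1$.
\end{enumerate}
Therefore $|I|\ll\binom{\ell}{x+1}$, where $\ell=x+y+1$.

\medskip
\emph{Step 3: summing over the classes.}
Let $h=a+b+(\kappa-\mu)$, so that $h\geq1$. Then $\ell=2k+3-h\leq4k$. Also $2k\leq\ell+h\leq2\ell h$, so $\ell\geq k/h$. Since $\mu\leq2a$,
$$\ell-2(x+1)=2s-3+a-b-(\kappa-\mu)-2\mu\geq2s-3-3h\geq2s-6h .$$
If $h\leq s/6$, this is at least $s$, and (\ref{binom}) gives
$$|I|\ll\frac{4^k}{\sqrt k}\sqrt h\,2^{-h}\exp\left(-\frac{s^2}{16k}\right).$$
If $h>s/6$, then (\ref{binom}) still gives $|I|\ll4^kk^{-1/2}\sqrt h\,2^{-h}$, and now
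$$2^{-h/2}\leq\exp(-s/18)\leq\exp\left(-\frac{s^2}{72k}\right)$$
because $s\leq4k$. In both cases,
$$|I_{a,b,\kappa}|\ll M\sqrt h\,2^{-h/2}.$$
We have $a,b\leq h$ and $\kappa\leq h+2a\leq3h$. So each value of $h$ comes from $O(h^3)$ triples $(a,b,\kappa)$, and each index in one of these classes contributes at most $h(h+1)$ to the weight. The regular indices therefore contribute
$$O\Big(M\sum_{h\geq1}h^{11/2}\,2^{-h/2}\Big)=O(M).\qedhere$$
\end{proof}

The link between $t$-sequences and deficiency is due to Calbet; it is contained in the proofs of Lemma 4 and Theorem 1 in \cite{Cal}. We include the argument for completeness.

\begin{lemma}\label{greedy}
Every graph $G$ with $\delta(G)\geq t$ has a $t$-sequence of weight at least $\frac12\df_t(G)$.
\end{lemma}

\begin{proof}
For a vertex $v$ and a set $S$, put $g(v,S)=|\Gamma(v)\cap S|+\frac12|\Gamma(v)\setminus S|$. This does not decrease when $S$ grows. Given $S_{i-1}$, look for a vertex $v_i$ with $g(v_i,S_{i-1})\leq t$ that has a neighbour $w\notin S_{i-1}$ with $|\Gamma(w)\cap S_{i-1}|\leq t$. If there is one, let $w_i$ be such a neighbour with $|\Gamma(w_i)\cap S_{i-1}|$ least. Otherwise stop. The sets $S_i$ grow strictly, so the process ends. It produces a $t$-sequence, since $g(v_i,S_{i-1})\leq t$ is condition 2 of Definition \ref{seq}. Let $S$ be the final set.

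Step $i$ adds at most $2a_i$ vertices, each with at least $t-b_i$ neighbours in $S_{i-1}$. Hence $t|S|-e(S)\leq2\sum_ia_ib_i$. Let $T$ consist of $S$ and all vertices with more than $t$ neighbours in $S$. Then $t|T|-e(T)\leq t|S|-e(S)$.

As the process has stopped, every vertex $v$ satisfies $g(v,S)>t$ or $\Gamma(v)\subseteq T$. Either way $g(v,T)\geq t$, using $d(v)\geq t$ in the second case. So
$$e(G)=e(T)+\sum_{v\notin T}g(v,T)\geq e(T)+t(|G|-|T|),$$
and $\df_t(G)\leq t|T|-e(T)\leq2\sum_ia_ib_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nocone}]
Part 1 follows from Lemmas \ref{tech} and \ref{greedy}.

For part 2, let $n=|G|$. Theorem \ref{Haj} gives $\delta(G)\geq2s$, so $\df_t(G)\leq kn$. We may assume that $e(G)<tn$, so some vertex $v$ has degree less than $2t$. Every vertex outside $\Gamma(v)$ has at least $s$ neighbours in $\Gamma(v)$ and at least $2s$ neighbours in all. Since $s>4k$ means $s>\frac45t$, we get
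$$tn>e(G)\geq\tfrac32s\,(n-d(v))\geq\tfrac65t\,(n-2t).$$
Thus $n<12t$, and $\df_t(G)\leq12kt$.
\end{proof}

We prove the next two theorems together. The argument shows that Theorem \ref{main} also holds for $c'(r,t)$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{cone}]
If $k=0$, the theorem of Erd\H{o}s, Hajnal and Moon gives $c(r,t)=c'(r,t)=\binom{r-1}{2}=p(r,t)+1$, and the extremal graph has $r-2$ conical vertices. So suppose that $k\geq1$.

Let $G$ be $K_r$-saturated with $\delta(G)\geq t$. Then $|G|\geq t+1\geq s+2$, so $G$ has a base $H$. Let $q$, $s'$ and $t'$ be as in section \ref{conical}. Since $\delta(H)\geq t'\geq1$, the graph $H$ has an edge, and so $s'\geq1$. By (\ref{defcone}),
$$\df_t(G)-p(r,t)=\df_{t'}(H)-\sum_{j=0}^{s'-2}(t'-j)\leq\df_{t'}(H)-\tfrac12(s'-1)t' .$$
Applying Theorem \ref{nocone} to $H$, we obtain the following.
\begin{enumerate}
\item[(i)] If $s'\leq4k$, then $\df_t(G)-p(r,t)\ll\binom{2k}{k}\exp(-s'^2/(100k))$.
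\item[(ii)] If $4k<s'\leq24k$, then $\df_t(G)-p(r,t)\leq12kt'\leq300k^2$.
\item[(iii)] If $s'>24k$, then $\df_t(G)-p(r,t)\leq12kt'-\frac12(s'-1)t'\leq0$.
\end{enumerate}
In every case $\df_t(G)\leq p(r,t)+O\big(\binom{2k}{k}\big)$. With (\ref{lower}), this gives
$$p(r,t)+\frac12\binom{2k}{k}\leq c(r,t)\leq c'(r,t)\leq p(r,t)+O\left(\binom{2k}{k}\right),$$
which is the first statement of Theorem \ref{main}. The second follows because $\binom s2\leq p(r,t)\leq s^2+sk\ll s^2+\binom{2k}{k}$.

Now let $G$ be extremal for $sat(n,K_r,t)$, with $n$ large. Then $\df_t(G)=c(r,t)$, so $\df_t(G)-p(r,t)\geq\frac12\binom{2k}{k}$ by (\ref{lower}). This rules out case (iii). In case (ii) it forces $k=O(1)$ and hence $s'=O(1)$. In case (i) it forces $s'\ll\sqrt k$. So $G$ has $q=r-2-s'\geq r-C\sqrt{k+1}$ conical vertices, for a suitable absolute constant $C$. If $r\geq4$ and $t\leq r^2/C^2$, this number is positive, since $k+1<t$.
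\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
The lower bound is Calbet's. The graph $K_{r-1}$ shows that $f(r,t)\geq r-1$, which suffices for $k\leq1$. For $k\geq2$ the graph $F_k^{s-1}$ shows that $f(r,t)\geq\binom{2k}{k}$.

For the upper bound, let $G$ be $K_r$-saturated. Let $R$ be the set of vertices of degree at most $t$ that have a neighbour of degree at most $t$, and assume that $R\neq\emptyset$. If $|G|\leq t+1$, then $|R|\leq r+k-1\ll r+\binom{2k}{k}$.

Otherwise $G$ has a base $H$, and its conical vertices have degree greater than $t$. So $R$ is the set of vertices of $H$ that have degree at most $t'$ in $H$ and have a neighbour in $H$ with the same property. As $H$ has an edge, $s'\geq1$. Theorem \ref{Haj} gives $2s'\leq t'$, that is, $s'\leq k$.

We build a $t'$-sequence in $H$. As long as $R\not\subseteq S_{i-1}$, choose $w_i\in R\setminus S_{i-1}$ and a neighbour $v_i$ of $w_i$ of degree at most $t'$. Then $|\Gamma(v_i)\setminus S_{i-1}|\leq a_i$ and $b_i\geq0$, so Definition \ref{seq} is satisfied. When the process ends, $R\subseteq S_m$. By Lemma \ref{tech},
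$$|R|\leq|S_m|\leq\sum_{i=1}^ma_i\ll\binom{2k}{k}.\qedhere$$
\end{proof}

\section{Hajnal's Theorem}\label{hajnal}

It remains to prove Theorem \ref{key}. Nothing in this section depends on section \ref{results}.

\subsection{Context}

For a non-empty family $\mathcal C$ of sets, put
$$\sigma(\mathcal C)=\Big|\bigcup\mathcal C\Big|+\Big|\bigcap\mathcal C\Big| .$$
Hajnal \cite{Haj} deduced Theorem \ref{Haj} from the fact that $\sigma$ is at least twice the clique number on every family of maximum cliques. We also use the monotonicity of $\sigma$, which is studied in \cite{JLM}. Lemma \ref{hall} below is a classical fact going back to Hajnal, usually stated for independent sets in $\alpha$-critical graphs. Lemma \ref{nbhd} is in essence the argument behind Theorem \ref{Haj}. To obtain Theorem \ref{key} we use $\sigma$ at two levels, for the $(s-1)$-cliques of $D$ and for the $s$-cliques of $\Gamma(v)$.

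\subsection{Proofs}

\begin{lemma}\label{mono}
Let $\mathcal C\subseteq\mathcal C'$ be non-empty families of maximum cliques in a graph with clique number $\omega$. Then $2\omega\leq\sigma(\mathcal C)\leq\sigma(\mathcal C')$.
\end{lemma}

\begin{proof}
A family with one member has $\sigma=2\omega$. So it is enough to show that adding a maximum clique $Q$ to a non-empty family, with union $U$ and intersection $W$, does not decrease $\sigma$. Every vertex of $W$ is adjacent to every other vertex of $U$, so $(Q\cap U)\cup W$ is a clique. Hence $|Q\cap U|+|W\setminus Q|\leq|Q|$, that is, $|W\setminus Q|\leq|Q\setminus U|$. The intersection therefore loses no more than the union gains.
\end{proof}

Lemma \ref{split} follows. Take $E\subseteq D$ minimal subject to $|E|-\omega(E)=|D|-\omega(D)$. No vertex lies in all the maximum cliques of $E$, since it could then be deleted. So $|E|\geq2\omega(E)$ by Lemma \ref{mono}.

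For a clique $W$, let $\overline\Gamma(W)$ be the set of vertices outside $W$ that are non-adjacent to at least one vertex of $W$.

\begin{lemma}\label{hall}
Let $G$ be a $K_{s+2}$-saturated graph with no conical vertex. Then $|\overline\Gamma(W)|\geq|W|$ for every clique $W$ in $G$.
\end{lemma}

\begin{proof}
Let $W$ be a minimal counterexample and let $z\in W$. Some vertex $u\neq z$ is not adjacent to $z$. By saturation $u$ lies in an $(s+1)$-clique $Q$, and $z\notin Q$. The set $(Q\setminus\overline\Gamma(W))\cup W$ is a clique, so it has at most $|Q|$ vertices. This says that $|W\setminus Q|\leq|Q\cap\overline\Gamma(W)|$. Moreover, $\overline\Gamma(W\cap Q)\subseteq\overline\Gamma(W)\setminus Q$. Therefore
$$|\overline\Gamma(W\cap Q)|\leq|\overline\Gamma(W)|-|W\setminus Q|<|W\cap Q|,$$
and $W\cap Q$ is a smaller counterexample.
\end{proof}

\begin{lemma}\label{nbhd}
Let $G$ be a $K_{s+2}$-saturated graph with no conical vertex and let $v\in V(G)$. Then $\sigma(\mathcal C)\leq d(v)$ for every non-empty family $\mathcal C$ of $s$-cliques in $\Gamma(v)$.
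\end{lemma}

\begin{proof}
The $s$-cliques are the maximum cliques of $\Gamma(v)$. By Lemma \ref{mono} we may assume that $\mathcal C$ contains all of them. Let $U$ and $W$ be its union and intersection, and let $u\in\overline\Gamma(W)$. Then $u\neq v$, since $W\subseteq\Gamma(v)$. If $u$ were not adjacent to $v$, then $\Gamma(u)$ would contain a member of $\mathcal C$ and hence all of $W$. So $u\in\Gamma(v)$. Also $u\notin U$, since otherwise $u$ and $W$ would lie in a common clique. Thus $\overline\Gamma(W)\subseteq\Gamma(v)\setminus U$, and Lemma \ref{hall} gives $d(v)\geq|U|+|W|$.
\end{proof}

Taking $\mathcal C$ to consist of a single clique gives $d(v)\geq2s$, which is Theorem \ref{Haj}.

\begin{proof}[Proof of Theorem \ref{key}]
If $Y=\emptyset$, the result follows from $d(v)\geq2s$. Otherwise, for each $y\in Y$ choose an $s$-clique $Q_y\subseteq D\cup\{y\}$. Since $D$ is $K_s$-free, $y\in Q_y$ and $Q_y\setminus\{y\}$ is a maximum clique of $D$. Put
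$$\mathcal C=\{Q_y:y\in Y\},\qquad\mathcal C_0=\{Q_y\setminus\{y\}:y\in Y\}.$$
Lemma \ref{mono}, applied in the graph induced by $D$, gives $\sigma(\mathcal C_0)\geq2(s-1)$. The union of $\mathcal C$ is the disjoint union of $Y$ and $\bigcup\mathcal C_0$, and the intersection of $\mathcal C$ contains $\bigcap\mathcal C_0$. By Lemma \ref{nbhd},
$$d(v)\geq\sigma(\mathcal C)\geq|Y|+\sigma(\mathcal C_0)\geq|Y|+2(s-1).\qedhere$$
\end{proof}

\section{Ideas for further work}\label{further}

We end with two questions that our argument does not settle.

\subsection{Conical vertices for small $r$}

Theorem \ref{cone} does not prove the conjecture of Day and Calbet when $r\leq C\sqrt{t-r+3}$. In the proof of Lemma \ref{tech}, the gain in $s$ for small $h$ comes only from the difference of about $2s$ between $x$ and $y$. This has little effect on $\binom{x+y+1}{x+1}$ when $s$ is much smaller than $\sqrt k$. By the proof of Theorem \ref{cone}, a positive answer to the following problem would give the conjecture for all sufficiently large $r$ and every $t$.

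\begin{probl}
Can the factor $\exp(-s^2/(100k))$ in Theorem \ref{nocone} be replaced by a function of $s$ alone that tends to zero?
\end{probl}

\subsection{The leading constant}

We have not determined the constant in front of the exponential term in Theorem \ref{main}, even for $r=3$. The graphs $F_k$ show that it is at least $\frac12$ when that term is written as $\binom{2k}{k}$. The slightly better graphs in section 9.1 of \cite{Cal} give the same leading constant.

\begin{probl}
Is $c(r,t)-p(r,t)=\left(\frac12+o(1)\right)\binom{2k}{k}$ as $k=t-r+2$ tends to infinity, uniformly in $r$?
\end{probl}

\end{document}
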